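# Straight left orders via two actions: a short proof of Gould's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gould characterised the semigroups that are straight left orders in terms of embeddable ∗-pairs of preorders. We give a short, self-contained proof of her theorem. Two actions embed the semigroup in a product of two full transformation monoids, and turn the given preorders into Green's preorders. The semigroup of left quotients is then generated inside this monoid. No product of fractions has to be defined or shown to be associative.

## 1. Introduction

### The theorem

We write $\le_{\mathcal L},\le_{\mathcal R}$ for Green's preorders and $\mathcal L,\mathcal R,\mathcal H$ for Green's relations. If $a$ lies in a subgroup, $a^\sharp$ is its inverse there.

In a semigroup $S$, write $b\le_{\mathcal R^*}c$ if $xc=yc$ implies $xb=yb$ for all $x,y\in S^1$. Define $\le_{\mathcal L^*}$ dually. An element $a$ is *square cancellable* if $a$ and $a^2$ are equivalent under both these preorders.

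A subsemigroup $S$ of $Q$ is a *straight left order* in $Q$ if

- every square cancellable element of $S$ lies in a subgroup of $Q$, and
- every element of $Q$ is $a^\sharp b$ for some $a,b\in S$ with $a\mathrel{\mathcal R}b$ in $Q$.

A *∗-pair* on $S$ is a pair $\mathcal P=(\le_l,\le_r)$ of preorders such that $\le_l$ is right compatible and contained in $\le_{\mathcal L^*}$, while $\le_r$ is left compatible and contained in $\le_{\mathcal R^*}$. In particular,
$$b\le_r c\ \text{ and }\ xc=yc\quad\Longrightarrow\quad xb=yb. \tag{$*$}$$
An oversemigroup *induces* $\mathcal P$ if its preorders $\le_{\mathcal L},\le_{\mathcal R}$ restrict to $\le_l,\le_r$ on $S$. Let $\sim_l,\sim_r$ be the equivalences associated with $\le_l,\le_r$, and put
$$H_a=\{b\in S: b\sim_l a,\ b\sim_r a\},\qquad G=\{a\in S:a^2\in H_a\}.$$

The ∗-pair is *embeddable* if the following conditions **and their left–right duals** hold. We keep Gould's labels, and each label also refers to the dual condition.

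- **(Ei)** The relations $\sim_l$ and $\sim_r$ commute.
- **(Eii)** $b\le_l c$ if and only if $b\sim_l dc$ for some $d\in S$.
- **(Eiii)** Every $\sim_l$-class meets $G$.
- **(Ev)** If $a\in G$ and $b\le_l a$, then $ba\sim_r b$.
- **(Evi)** If $a\in G$, $b,c\le_l a$ and $ba=ca$, then $b=c$.
- **(Evii)** If $a\in G$, $b,c\le_l a$ and $ba\sim_l ca$, then $b\sim_l c$.

A semigroup $H$ is *right reversible* if $Hb\cap Hc\ne\emptyset$ for all $b,c\in H$.

**Theorem 1** (Gould [4, Theorem 4.4]). *Let $\mathcal P$ be an embeddable ∗-pair on $S$. Then $S$ is a straight left order in a semigroup inducing $\mathcal P$ if and only if*

- **(Gi)** *$G$ is the set of square cancellable elements of $S$, and*
- **(Gii)** *$H_a$ is right reversible for every $a\in G$.*

In [4], (Gii) is stated for square cancellable $a$. Given (Gi), this is the same condition.

### Previous work

The Ore–Dubreil theorem says that the left orders in groups are the cancellative right reversible semigroups [1, §1.10]. Fountain and Petrich [2] introduced quotients that use inverses in arbitrary subgroups.

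The only proof of Theorem 1 that I know is Gould's, which spans two papers. The main theorem of [3] constructs $Q$ under (Gi), (Gii) and two further hypotheses, (Giii) and (Giv). The latter encodes the rewriting rule $a^\sharp bc^\sharp=u^\sharp v$ inside $S$, by a system of relations in four auxiliary elements. Section 4 of [4] derives these two hypotheses from the others and then invokes [3].

For the related left I-orders in inverse semigroups, Gould and Schneider [5] define a product on classes of pairs and verify that it is well defined and associative.

### What is new

The new contribution is the proof of sufficiency. It replaces both the construction in [3] and the verification of (Giv) in [4] by two independent steps.

1. Two explicit actions embed $S$ in a monoid that induces $\mathcal P$ (Proposition 4). Only images and kernels of maps need to be compared.
2. In *any* such monoid, $S$ and the group inverses of the elements of $G$ generate the required semigroup $Q$ (Proposition 5).

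Some ingredients are borrowed. Lemmas 2 and 3 are from [4, 4.5–4.7], and the necessity argument is a variant of [4, Proposition 3.1]. All are proved in full below. Our right action is a version of the Schützenberger representation built from Ore fractions. Combining left and right representations to obtain faithfulness goes back to Preston; see [1, §§3.5–3.6]. Obtaining associativity from composition of maps is the idea of Rees's proof of Ore's theorem [1, §1.10].

We use two standard facts.

- **Green's theorem** [1, §2.2]. An element $a$ lies in a subgroup if and only if $a\mathrel{\mathcal H}a^2$, and its $\mathcal H$-class is then a group.
- **Factorisation of maps.** Let $\beta,\gamma$ be self-maps of a set. Then $\beta=\gamma\circ\alpha$ for some self-map $\alpha$ if and only if $\operatorname{im}\beta\subseteq\operatorname{im}\gamma$. Likewise, $\beta=\alpha\circ\gamma$ for some $\alpha$ if and only if $\ker\gamma\subseteq\ker\beta$.

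## 2. Two lemmas and necessity

Fix an embeddable ∗-pair $\mathcal P$ on $S$. By (Eii), $xy\le_l y$ and $xy\le_r x$ for all $x,y\in S$. We use this without comment.

**Lemma 2.** *Let $a\in G$.*

(a) *If $x\sim_l a\sim_r y$, then $x\sim_r xy\sim_l y$.*

(b) *If $h\in H_a$ and $y\sim_r a$, then $hy\in H_y$. In particular, $H_a$ is a subsemigroup contained in $G$.*

*Proof.* Compatibility and (Ev) give $xy\sim_r xa\sim_r x$ and $xy\sim_l ay\sim_l y$. For (b), take $x=h$. ∎

**Proof of necessity in Theorem 1.** Let $S$ be a straight left order in $Q$, where $Q$ induces $\mathcal P$. By Green's theorem, $G$ consists of the elements of $S$ that lie in subgroups of $Q$. So $G$ contains every square cancellable element. The reverse inclusion holds for every ∗-pair, and (Gi) follows.

Let $a\in G$ and $b,c\in H_a$. The element $q=abc^\sharp$ lies in the $\mathcal H$-class of $a$ in $Q$. Write $q=g^\sharp k$ with $g\in G$, $k\in S$ and $g\sim_r k$. Then $k=gq$, so $k\mathrel{\mathcal L}q$. Also $q\mathrel{\mathcal R}g^\sharp g\mathrel{\mathcal R}g\mathrel{\mathcal R}k$. Hence $k\in H_a$ and $g\sim_r a$, and Lemma 2(b) gives $ga\in H_a$. Now $(ga)b=gqc=kc$, which proves (Gii). ∎

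**From now on we assume (Gii).**

**Lemma 3.** *If $a\in G$ and $a\sim_r b\le_l c$, then $hb=kc$ for some $h\in H_a$ and some $k\sim_r a$.*

*Proof.* By (Eii) and (Eiii), choose $d\in S$ and $e,f\in G$ with $b\sim_l dc\sim_r e$ and $b\sim_l f$. By (Ei), choose $x,y\in S$ with
$$b\sim_r x\sim_l e,\qquad a\sim_l y\sim_r f.$$
Lemma 2(a), applied at $e$, shows that $b'=xdc$ lies in $H_b$. Applied at $f$, it shows that $by,b'y\in H_a$.

By (Gii), $hby=vb'y$ for some $h,v\in H_a$. Then $hbf=vb'f$ by $(*)$, and so $hb=vb'$ by (Evi). Put $k=vxd$. We have $hb=kc$, and $a\sim_r hb=kc\le_r k\le_r v\sim_r a$. ∎

## 3. The embedding

**Proposition 4.** *$S$ embeds in a monoid that induces $\mathcal P$.*

*Proof.* **A left action.** Let $Y$ be the set of $\sim_r$-classes $R_x$, for $x\in S$. By left compatibility, $sR_x=R_{sx}$ defines a left action of $S$ on $Y$. It has two properties.

- **(Y1)** $cY=\{R_b: b\le_r c\}$. Hence $bY\subseteq cY$ if and only if $b\le_r c$.
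- **(Y2)** If $b\le_l c$ and $cR_x=cR_y$, then $bR_x=bR_y$.

Property (Y1) is (Eii). For (Y2), use (Eiii) and Lemma 3 to write $hb=kc$ with $h\in G$ and $h\sim_r b$. Then $hbx=kcx\sim_r kcy=hby$. Since $bx,by\le_r h$, (Evii) gives $bx\sim_r by$.

**Fractions.** A *fraction* is a pair $(a,x)$ with $a\in G$ and $x\sim_r a$. Its *expansions* are the pairs $(ua,ux)$ with $u\in H_a$. By Lemma 2(b), $ua\in H_a$ and $ux\in H_x$. So expansions are fractions, and an expansion of an expansion is an expansion.

By (Gii), any two expansions of one fraction have a common expansion. Having a common expansion is therefore an equivalence relation on fractions. Write $[a,x]$ for the class of $(a,x)$.

- **(F1)** If $[a,x]=[a',y]$, then $H_a=H_{a'}$ and $H_x=H_y$.
- **(F2)** If $H_a=H_{a'}$, then $[a,x]$ and $[a',y]$ have representatives with the same first entry.
- **(F3)** If $[a,x]=[a,y]$, then $x=y$.

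Here (F1) is immediate, and (F2) follows from (Gii). For (F3), suppose $ua=va$ and $ux=vy$ with $u,v\in H_a$. By $(*)$, $ux=vx$. Thus $vx=vy$, and $x=y$ by (Evi).

**A right action.** Let $X$ consist of all the classes $[a,x]$ and a new point $0$. For $s\in S$, put $0s=0$ and
$$[a,x]s=\begin{cases}[a,xs]&\text{if }xs\sim_r x,\\ 0&\text{otherwise.}\end{cases}$$
For $u\in H_a$, left compatibility and (Evii) show that $xs\sim_r x$ if and only if $uxs\sim_r ux$. So the rule respects expansions and is well defined. It is an action because $xst\le_r xs\le_r x$, so that $xst\sim_r x$ if and only if $xst\sim_r xs\sim_r x$.

This action has the properties dual to (Y1) and (Y2).

- **(X1)** $Xc=\{0\}\cup\{[a,b]: b\le_l c\}$. Hence, by (Eiii) and (F1), $Xb\subseteq Xc$ if and only if $b\le_l c$.
- **(X2)** If $b\le_r c$ and $\xi c=\eta c$, where $\xi,\eta\in X$, then $\xi b=\eta b$.

In (X1), the inclusion $\subseteq$ is clear. Conversely, let $(a,b)$ be a fraction with $b\le_l c$. With $h,k$ as in Lemma 3, we have $[a,b]=[ha,hb]=[ha,k]c$.

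For (X2), note that $xb\le_r xc\le_r x$ for all $x\in S$. So $b$ sends to $0$ every point that $c$ sends to $0$, and we may assume $\xi c=\eta c\neq0$. By (F1) and (F2), we can then write $\xi=[a,x]$ and $\eta=[a,y]$. Now $xc=yc$ by (F3), so $xb=yb$ by $(*)$. Since $x\sim_r y$, this gives $\xi b=\eta b$.

**The monoid.** Let $T$ be the direct product of the monoid of all self-maps of $X$, acting on the right, and the monoid of all self-maps of $Y$, acting on the left. The two actions give a homomorphism $\varphi:S\to T$.

By factorisation of maps, $\varphi(b)\le_{\mathcal L}\varphi(c)$ if and only if $Xb\subseteq Xc$ and the kernel of $c$ on $Y$ is contained in that of $b$. By (X1) and (Y2), this holds exactly when $b\le_l c$. In the same way, (Y1) and (X2) show that $\varphi(b)\le_{\mathcal R}\varphi(c)$ exactly when $b\le_r c$.

Finally, suppose $\varphi(b)=\varphi(c)$. Then $b\sim_r c$. Choose $a\in G$ in their $\sim_r$-class. We have
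$$[a,ab]=[a,a]b=[a,a]c=[a,ac].$$
So $ab=ac$ by (F3), and $b=c$ by (Evi). ∎

## 4. The semigroup of quotients

Let $T$ be any monoid that contains $S$ as a subsemigroup and induces $\mathcal P$. By Green's theorem, every $g\in G$ has a group inverse $g^\sharp$ in $T$.

**Proposition 5.** *Let $Q$ be the subsemigroup of $T$ generated by $S\cup\{g^\sharp:g\in G\}$. Then every element of $Q$ is $g^\sharp b$ for some $g\in G$ and $b\in S$ with $g\sim_r b$. Moreover, $Q$ induces $\mathcal P$.*

*Proof.* Since $T$ induces $\mathcal P$, we may write $\le_r$ and $\sim_r$ for $\le_{\mathcal R}$ and $\mathcal R$ on all of $T$. The sets $H_a$ remain subsets of $S$. Call $q\in T$ *good* if it satisfies both of the following.

- **(A)** For every $x\in S\cup\{1\}$, there is $s\in S$ with $qx\sim_r s$.
- **(B)** Whenever $a\in G$, $x\in S$ and $a\sim_r x\sim_r xq$, there is $h\in H_a$ with $hxq\in S$.

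*The generators are good.* This is trivial for elements of $S$, so consider $g^\sharp$ with $g\in G$.

For (A), we have $gx\le_r g\sim_r g^3$. By (Eii), $gx\sim_r g^3t$ for some $t\in S$. Multiplying on the left by $(g^\sharp)^2$ gives $g^\sharp x\sim_r gt\in S$.

For (B), we have $a\sim_r xg^\sharp\sim_r xg\le_l g^3$. By Lemma 3, $hxg=kg^3$ for some $h\in H_a$ and $k\in S$. Multiplying on the right by $(g^\sharp)^2$ gives $hxg^\sharp=kg\in S$.

*A product of good elements $p,q$ is good.* For (A), choose $s,s'\in S$ with $qx\sim_r s$ and $ps\sim_r s'$. Then $pqx\sim_r s'$.

For (B), suppose $a\sim_r x\sim_r xpq$. Since $xpq\le_r xp\le_r x$, we have $xp\sim_r x$. So $y=hxp\in S$ for some $h\in H_a$. Left compatibility gives $yq\sim_r y\sim_r hx\sim_r a$. Hence $h'yq\in S$ for some $h'\in H_a$. That is, $(h'h)xpq\in S$, with $h'h\in H_a$.

*Every $q\in Q$ is a quotient.* We now know that $q$ is good. By (A) with $x=1$, and (Eiii), there is $a\in G$ with $q\sim_r a$. Then $aq\sim_r a^2\sim_r a$, so (B) with $x=a$ gives $h\in H_a$ with $haq\in S$. Put $g=ha\in H_a$ and $b=gq\in S$. Since $q\sim_r g$, we get $q=g^\sharp gq=g^\sharp b$ and $b\sim_r g^2\sim_r g$.

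*$Q$ induces $\mathcal P$.* Divisibility in $Q$ implies divisibility in $T$, so only the converse, for $b,c\in S$, needs proof.

If $b\le_l c$, then (Eiii) and Lemma 3 give $hb=kc$ with $h\in G$ and $h\sim_r b$. Thus $b=h^\sharp kc\in Qc$.

If $b\le_r c$, choose $f\in G$ with $f\sim_l c$. By the previous case, $f=wc$ for some $w\in Q$. Hence $c=cf^\sharp f=cf^\sharp wc$. Since $b\in cT$, it follows that $b=cf^\sharp wb\in cQ$. ∎

**Proof of sufficiency in Theorem 1.** Take $T$ from Proposition 4 and $Q$ from Proposition 5. Every $g\in G$ lies in a subgroup of $Q$, namely the one generated by $g$ and $g^\sharp$. By (Gi), this covers all square cancellable elements of $S$. By Proposition 5, $Q$ induces $\mathcal P$, and each of its elements is $g^\sharp b$ with $g,b\in S$ and $g\mathrel{\mathcal R}b$ in $Q$. So $S$ is a straight left order in $Q$. ∎

**Remark.** Condition (Gi) was used only in the last paragraph, and the proof that (Gii) is necessary did not involve square cancellability. So the argument also covers *weak* straight left orders, where square cancellable elements are not required to lie in subgroups. For an embeddable ∗-pair $\mathcal P$, the semigroup $S$ is a weak straight left order in a semigroup inducing $\mathcal P$ if and only if $H_a$ is right reversible for every $a\in G$.

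## References

1. A. H. Clifford and G. B. Preston, *The Algebraic Theory of Semigroups*, Vol. I, Mathematical Surveys 7, American Mathematical Society, 1961.
2. J. B. Fountain and M. Petrich, Completely 0-simple semigroups of quotients, *J. Algebra* **101** (1986), 365–402.
3. V. Gould, Straight left orders, *Studia Sci. Math. Hungar.* **30** (1995), 355–373. Its main theorem is described here as restated in [4, Theorem 4.3].
4. V. Gould, Semigroups of left quotients: existence, straightness and locality, *J. Algebra* **267** (2003), 514–541. Numbering follows arXiv:math/0209252.
5. V. Gould and G. Schneider, Semigroups of straight left inverse quotients, *Semigroup Forum* (2022), doi:10.1007/s00233-022-10301-6; arXiv:2205.01405.
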